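\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\cQ{{\mathcal Q}}
\def\CC{{\mathbb C}}
\def\se{{\mathsf e}}
\def\sff{{\mathsf f}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\pagestyle{plain}

\title{An elementary computation of the global sections of the chiral de Rham complex on a Kummer surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B. Song proved that the global sections of the chiral de Rham complex of a Kummer surface form the $N=4$ superconformal vertex algebra of central charge $6$. We give a short proof which uses neither Ricci-flat metrics nor earlier results on invariants of arc spaces. It consists of factoring one $2\times 2$ Jacobian matrix near an exceptional curve, and locating the leading monomial of an invariant by the representation theory of $\mathfrak{sl}_2$.
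\end{abstract}

\maketitle

\section{Introduction}

Every complex manifold $X$ carries a sheaf of vertex algebras, the \textsl{chiral de Rham complex} of Malikov, Schechtman and Vaintrob \cite{MSV}. We write $\cQ$ for this sheaf and $\cQ(X)$ for its global sections. On a K3 surface there are eight distinguished global sections, which satisfy the relations of the $N=4$ superconformal algebra with $c=6$ (cf. \cite{BHS}). In 2013, Song \cite{SI} proved that on a Kummer surface they strongly generate $\cQ(X)$. In this paper we give an elementary proof of his theorem, and of the resulting identification of $\cQ(X)$ with the simple $N=4$ algebra; see Theorem \ref{thm.main} and Corollary \ref{cor.n4}.

Song later extended the result to all K3 surfaces \cite{SII}, and compact Ricci-flat K\"ahler manifolds were treated by Song \cite{SIII} and by Linshaw and Song \cite{LSII}. These proofs and the original one rest on two substantial inputs. The first is Yau's Ricci-flat metric together with the Bochner method. It enters \cite{SI} through Kobayashi's theorem on holomorphic tensors \cite{Ko}, and the later work through curvature computations. The second is the first fundamental theorem of invariant theory for arc spaces, with even and odd variables, which is imported from \cite{LSSI,LSSII} or, in higher rank, from the series of papers \cite{LSI}.

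We need neither input. A global section of the associated graded sheaf of $\cQ$ is a polynomial with constant coefficients in the flat coordinates of the torus. We evaluate it, in closed form, along one path tending to an exceptional curve. The absence of a pole forces the polynomial to be $SL_2$ invariant, which replaces Kobayashi's theorem, and the next term of the same formula leads to $\mathfrak{sl}_2[t]$ invariance. To find the invariants, we use twice the fact that a highest weight vector for $\mathfrak{sl}_2$ has nonnegative weight. This shows that the leading monomial of an arbitrary invariant is that of a product of the obvious quadratic ones. No relations among the generators are needed. Apart from the construction of $\cQ$ and its $N=2$ fields in \cite{MSV}, we rely only on basic vertex algebra calculus, Hartogs' theorem and finite-dimensional $\mathfrak{sl}_2$-modules. The geometric step is special to Kummer surfaces, and we do not reprove the more general results just mentioned.

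Several ideas come from earlier work. The strategy of passing to an associated graded sheaf, pulling back to the torus and examining poles is that of \cite{SI}, and the lifting of generators is the reconstruction argument of \cite{LL}. A single weighted filtration, similar to ours, is used in \cite[\S 4]{LSII}. The commutator argument ending Lemma \ref{lem.pole} is a version of those in \cite[\S 4]{SI} and \cite[\S 4]{LSII}, and the unitarity behind Corollary \ref{cor.n4} appears in \cite{SIII}. Leading terms of the coefficients of minors were used by Sottile and Sturmfels \cite{SS} to study the algebra that these coefficients generate, and an ordering like ours is used in \cite{SI} to prove linear independence. What we add there is Lemma \ref{lem.ballot}, a form of the classical ballot condition on highest weight vectors, which makes leading terms prove generation as well.

Section \ref{sec.va} recalls the chiral de Rham complex and the eight sections. Section \ref{sec.gr} describes the associated graded sheaf. The $\mathfrak{sl}_2[t]$ invariants are found in Section \ref{sec.inv}, and the global sections in Section \ref{sec.global}.

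\section{Vertex algebras and the chiral de Rham complex}\label{sec.va}

Our reference for vertex algebras is \cite{Kac}. We write $a\circ_k b$ for the $k$th product, $\partial$ for the translation operator, and ${:}ab{:}=a\circ_{-1}b$ for the Wick product. Iterated Wick products are nested from the right. A set \textsl{strongly generates} a vertex algebra if the iterated Wick products of derivatives of its elements span the algebra. A \textsl{$\partial$-ring} is a supercommutative associative algebra with an even derivation $\partial$.

\subsection{Chiral de Rham complex}
Let $X$ be a complex surface with a nowhere vanishing holomorphic $2$-form $\omega$. We use only coordinates $\gamma=(\gamma^1,\gamma^2)$ in which $\omega=d\gamma^1\wedge d\gamma^2$. Such charts cover $X$, and the Jacobian matrices between them have determinant $1$.

We recall the description of $\cQ$ from \cite[\S 3]{MSV}. On a chart, $\cQ$ is generated by the holomorphic functions $f(\gamma)$, even fields $\beta^1,\beta^2$ and odd fields $b^1,b^2,c^1,c^2$. The Wick product of functions is their usual product, and the singular operator products are
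$$\beta^i(z)f(w)\sim\frac{(\partial f/\partial\gamma^i)(w)}{z-w},\qquad b^i(z)c^j(w)\sim\frac{\delta_{ij}}{z-w}.$$
Locally, a section is uniquely a finite sum of Wick monomials
\begin{equation}\label{eq.pbw}
{:}\,\mu\, f_\mu(\gamma)\,{:},
\end{equation}
where $\mu$ runs over the ordered monomials in $\partial^k\beta^i,\partial^kb^i,\partial^kc^i,\partial^{k+1}\gamma^i$ ($k\ge0$) with no repeated odd factor. If $\tilde\gamma$ is another coordinate system, $M^i_j=\partial\tilde\gamma^i/\partial\gamma^j$ and $N=M^{-1}$, then, summing over repeated indices,
\begin{equation}\label{eq.change}
\begin{gathered}
\partial\tilde\gamma^i={:}M^i_j\,\partial\gamma^j{:},\qquad
\tilde c^i={:}M^i_j\,c^j{:},\qquad
\tilde b^i={:}N^j_i\,b^j{:},\\
\tilde\beta^i={:}\beta^jN^j_i{:}+{:}\Big({:}\frac{\partial N^j_i}{\partial\gamma^k}\,c^k{:}\Big)b^j{:}.
\end{gathered}
\end{equation}

\subsection{Eight global sections}
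In each chart put
\begin{equation}\label{eq.eight}
\begin{aligned}
L&={:}\beta^i\partial\gamma^i{:}-{:}b^i\partial c^i{:},& J&=-{:}b^ic^i{:},\\
Q&={:}\beta^ic^i{:},& G&={:}b^i\partial\gamma^i{:},\\
B&={:}\beta^1b^2{:}-{:}\beta^2b^1{:},\qquad& C&={:}\partial\gamma^1c^2{:}-{:}\partial\gamma^2c^1{:},\\
D&={:}b^1b^2{:},& E&={:}c^1c^2{:}.
\end{aligned}
\end{equation}
By \cite[Theorem 4.2]{MSV}, a change of coordinates fixes $L$ and $G$, and alters $J$ and $Q$ by terms linear in the derivatives of $\log\det M$. These terms vanish for our charts. The functions and the $c^i$ generate a supercommutative subalgebra, as do the functions and the $b^i$. So $E$ and $D$ are multiplied by $\det M=1$ and $\det N=1$. Finally $B=Q\circ_0D$ and $C=G\circ_0E$. Hence all eight fields are global sections of $\cQ$.

\section{The associated graded sheaf}\label{sec.gr}

Define the \textsl{order} of \eqref{eq.pbw} by counting $2$ for each factor $\partial^k\beta^i$ and $1$ for each factor $\partial^kb^i$. Let $\cQ_n$ be spanned by the monomials of order at most $n$, so that $\cQ_{-1}=0$. Every contraction in Wick's theorem removes a $\beta$ or a $b$. Hence $\cQ_m\circ_k\cQ_n$ lies in $\cQ_{m+n}$ for all $k$, and in $\cQ_{m+n-1}$ for $k\geq0$. This is a good increasing filtration in the sense of \cite{Li}, and by \eqref{eq.change} it does not depend on the chart. The Wick product and $\partial$ therefore make
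$$\gr\cQ=\bigoplus_n\cQ_n/\cQ_{n-1}$$
a sheaf of $\partial$-rings. We write $\sigma_n:\cQ_n\to\cQ_n/\cQ_{n-1}$ for the symbol map, and keep the names $\beta,\gamma,b,c$ for the symbols of the generators.

\subsection{Change of coordinates}
The last term of $\tilde\beta^i$ in \eqref{eq.change} has order $1$, so it disappears from the symbol. Thus in $\gr\cQ$ the columns $\partial\gamma$ and $c$ transform by $M$, while $\beta$ and $b$ transform by its inverse transpose. As $\det M=1$, all four columns
$$\xi_0=\binom{\partial\gamma^1}{\partial\gamma^2},\quad
\xi_1=\binom{c^1}{c^2},\quad
\xi_2=\binom{\beta^2}{-\beta^1},\quad
\xi_3=\binom{b^2}{-b^1}$$
obey the same rule $\tilde\xi_i=M(\gamma)\xi_i$. We number their derivatives in one sequence by setting
$$\xi_i(t)=e^{t\partial}\xi_i=\sum_{k\ge0}\binom{x_{4k+i}}{y_{4k+i}}t^k,\qquad
\eta(t)=\binom{\eta_1(t)}{\eta_2(t)}=\int_0^t\xi_0(s)\,ds.$$
Then $x_m$ and $y_m$ have the parity of $m$. Variables with negative index are understood to be zero. On a chart, $\gr\cQ=\mathcal O\otimes R$, where
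$$R=\CC[x_m,y_m\mid m\geq0]$$
is the free supercommutative algebra. Since $e^{t\partial}$ is a ring homomorphism taking $f(\gamma)$ to the Taylor series $f(\gamma+\eta(t))$, the whole transformation law is
\begin{equation}\label{eq.rule}
\tilde\xi_i(t)=M\big(\gamma+\eta(t)\big)\,\xi_i(t),\qquad i=0,1,2,3.
\end{equation}

Let $F\in R$, and let $g$ be a $2\times2$ matrix of power series in $t$ with even coefficients. We write $F(g\xi)$ for the result of replacing in $F$ the coefficients of each $\xi_i(t)$ by those of $g\,\xi_i(t)$. In particular, this gives a locally finite action of $SL_2=SL_2(\CC)$ on $R$.

\subsection{Symbols of the eight sections}
For $0\le i,j\le3$ let $\Delta_{i,j}=x_iy_j-y_ix_j$. Then $\Delta_{j,i}=\pm\Delta_{i,j}$ and $\Delta_{0,0}=\Delta_{2,2}=0$. The remaining eight determinants are
\begin{equation}\label{eq.symbols}
\begin{aligned}
\Delta_{0,1}&=\sigma_0(C),&\Delta_{0,2}&=-\sigma_2(L),&\Delta_{0,3}&=-\sigma_1(G),\\
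\Delta_{1,1}&=2\sigma_0(E),&\Delta_{1,2}&=-\sigma_2(Q),&\Delta_{1,3}&=-\sigma_1(J),\\
\Delta_{2,3}&=\sigma_3(B),&\Delta_{3,3}&=2\sigma_2(D).
\end{aligned}
\end{equation}

\section{Invariants of $\mathfrak{sl}_2[t]$}\label{sec.inv}

Each $g\in\mathfrak{sl}_2[t]$ defines an even derivation $\xi_i(t)\mapsto g\,\xi_i(t)$ of $R$. Among these derivations are
$$\sff:\ x_m\mapsto y_m,\ \ y_m\mapsto0,\qquad\qquad
\se_k:\ y_m\mapsto x_{m-4k},\ \ x_m\mapsto0\quad(k\ge0).$$
An $SL_2$ invariant is killed by $\sff$ and $\se_0$. We shall determine the ring
$$S=\{F\in R^{SL_2}\mid \se_1F=0\}\supset R^{\mathfrak{sl}_2[t]}.$$

The series $e^{t\partial}\Delta_{i,j}$ is the determinant of $\xi_i(t)$ and $\xi_j(t)$, so every traceless $g$ kills it. Its coefficients therefore lie in $R^{\mathfrak{sl}_2[t]}$. For $p=4k+i$ and $q=4l+j$, with $k,l\ge0$ and $0\le i,j\le 3$, we denote the coefficient of $t^{k+l}$ by
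\begin{equation}\label{eq.delta}
\Delta_{p,q}=\frac{\partial^{k+l}\Delta_{i,j}}{(k+l)!}
=\sum_{n\in\mathbb Z}\big(x_{p+4n}\,y_{q-4n}-y_{p+4n}\,x_{q-4n}\big).
\end{equation}

\subsection{Leading monomials}
By a monomial of $R$ we mean a nonzero product of variables, taken up to sign. Its degree is the number of factors. Order the variables by
$$y_0<x_0<y_1<x_1<y_2<x_2<\cdots.$$
Write monomials as weakly increasing words, and compare them first by degree and then lexicographically. This is a well-ordering. For two monomials of equal degree, one looks at the smallest variable whose exponents differ, and the monomial with the \emph{smaller} exponent is the larger one. Let $\lm F$ be the largest monomial occurring in $F\neq0$. Then $\lm(FF')=\lm F\cdot\lm F'$ whenever the right side is nonzero.

Call a pair $(p,q)$ of nonnegative integers \textsl{admissible} if
$$p\le q\le p+4,\qquad\text{with both inequalities strict when $p$ is even.}$$
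For an admissible pair,
\begin{equation}\label{eq.lead}
\lm\Delta_{p,q}=x_py_q.
\end{equation}
Indeed, a term of \eqref{eq.delta} containing an index below $p$ is smaller than $x_py_q$. The other terms add up to $x_py_q-y_px_q$ if $p<q<p+4$. For odd $p$ they add up to $2x_py_p$ if $q=p$, and to $2(x_py_q-y_px_q)$ if $q=p+4$.

The next lemma treats $\sff$ and $\se_1$ together. Let $(\delta,u_m,v_m)$, $m\geq0$, stand for either
$$(\sff,\ x_m,\ y_m)\qquad\text{or}\qquad(\se_1,\ y_{m+4},\ x_m).$$
In both cases $\delta u_m=v_m$, and $\delta$ kills every variable other than the $u_m$. Moreover $v_m<u_m$, $v_m<v_{m+1}$, and $u_m,v_m$ have the parity of $m$. Factors are counted with multiplicity.

\begin{lemma}\label{lem.ballot}
Let $F\in R$ be nonzero and homogeneous with $\delta F=0$, and let $r\ge0$. If $\lm F$ has $k$ factors among $u_r,u_{r+1},\dots$, then it has at least $k$ factors among $v_r,v_{r+1},\dots$. If $r$ is even, it has at least $k$ factors among $v_{r+1},v_{r+2},\dots$.
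\end{lemma}

\begin{proof}
Let $R'$ be the subalgebra generated by the $u_m,v_m$ with $m\ge r$. Its smallest variable is $v_r$. Write $F=\sum_\nu\nu F_\nu$, where $F_\nu\in R'$ and $\nu$ runs over the monomials in the remaining variables. Then $\lm F=\nu_0\mu$ for some $\nu_0$, with $\mu=\lm F_{\nu_0}$.

We claim that $\delta F_{\nu_0}=0$. Note that $\delta$ preserves both $R'$ and the span of the $\nu$. If $\nu_0$ occurs in $\delta\nu$, then $\nu$ arises from $\nu_0$ by changing one factor $v_m$, with $m<r$, into $u_m$. For every monomial $\mu'\in R'$ of the same degree as $\mu$ we then have $\nu\mu'>\nu_0\mu$, because the smallest variable whose exponents differ is $v_m$. So $F_\nu=0$ for every such $\nu$. The coefficient of $\nu_0$ in $\delta F=0$ is therefore $\delta F_{\nu_0}$, which proves the claim.

Let $j$ be the exponent of $v_r$ in $\mu$ if $r$ is even, and let $j=0$ if $r$ is odd. Since $\mu$ is the largest monomial of $F_{\nu_0}$, it has the least exponent of $v_r$. Hence $F_{\nu_0}=v_r^jF'$ with $F'\in R'$. As $\delta v_r=0$ and even variables are not zero divisors, $\delta F'=0$.

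Now $\delta$ and the opposite derivation $v_m\mapsto u_m$, $u_m\mapsto 0$ generate a locally finite action of $\mathfrak{sl}_2$ on $R'$. Here $\delta$ is the raising operator, $v_m$ has weight $1$ and $u_m$ has weight $-1$. A vector killed by the raising operator has no component of negative weight. So the monomial $\mu/v_r^j$ of $F'$ has at least as many factors $v_m$ as factors $u_m$. This gives both assertions.
\end{proof}

\begin{thm}\label{thm.inv}
The eight elements \eqref{eq.symbols} generate $S$ as a $\partial$-ring. In particular $S=R^{\mathfrak{sl}_2[t]}$.
\end{thm}

\begin{proof}
The ring $S$ is graded by degree and contains all $\Delta_{p,q}$. Let $F\in S$ be nonzero and homogeneous. It is fixed by the diagonal matrices, so
$$\lm F=x_{p_1}\cdots x_{p_d}\,y_{q_1}\cdots y_{q_d},\qquad p_1\le\dots\le p_d,\quad q_1\le\dots\le q_d.$$
Fix $a$ with $1\le a\le d$, and apply Lemma \ref{lem.ballot} to $\sff$ with $r=p_a$. At least $d-a+1$ of the $p$'s are $\geq p_a$, so the same is true of the $q$'s. Thus $q_a\ge p_a$, and the inequality is strict if $p_a$ is even. In the same way, the lemma applied to $\se_1$ with $r=q_a-4$ gives $p_a\ge q_a-4$, strictly if $q_a$ is even. (If $q_a<4$, the strict inequality is automatic.) So $q_a=p_a+4$ can occur only when $q_a$, and hence $p_a$, is odd.

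Every pair $(p_a,q_a)$ is therefore admissible. By \eqref{eq.lead}, the product
\begin{equation}\label{eq.standard}
\Delta_{p_1,q_1}\cdots\Delta_{p_d,q_d}\in S
\end{equation}
has leading monomial $\lm F$. Subtracting a multiple of it from $F$ gives zero or an element of $S$ with smaller leading monomial. By induction, $F$ is a linear combination of such products.
\end{proof}

\section{Global sections on a Kummer surface}\label{sec.global}

\subsection{Kummer surfaces}
Let $A=\CC^2/\Lambda$ be a complex torus, and let $X$ be its Kummer surface, the minimal resolution of $A/{\pm1}$. The sixteen exceptional curves lie over the set $A[2]$ of $2$-torsion points. Near each of them $X$ is isomorphic to the minimal resolution $Y$ of $\CC^2/{\pm1}$ near its exceptional curve $Z$.

Away from the exceptional curves, the linear coordinates $z_1,z_2$ of $\CC^2$ are local coordinates on $X$ and on $Y$. We call them \textsl{flat}. The surface $Y$ is covered by the chart $\CC^2$ with coordinates
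\begin{equation}\label{eq.chart}
w_1=z_1^2/2,\qquad w_2=z_2/z_1,
\end{equation}
in which $Z=\{w_1=0\}$, and by a similar chart with the roles of $z_1,z_2$ exchanged. Since $dw_1\wedge dw_2=dz_1\wedge dz_2$, the form $dz_1\wedge dz_2$ extends to a nowhere vanishing form $\omega$ on $Y$ and on $X$. So Sections \ref{sec.va} and \ref{sec.gr} apply to both surfaces.

\subsection{Global sections of $\gr\cQ$}
A polynomial $F\in R$ with $F(-\xi)=F$, read in flat coordinates, defines a section of $\gr\cQ$ on $Y\setminus Z$. Let $P\subset R$ be the space of those $F$ for which this section extends to $Y$. The linear action of $SL_2$ on $\CC^2$ lifts to $Y$, and $g\in SL_2$ pulls the section $F$ back to $F(g\xi)$. So $P$ is an $SL_2$-submodule of $R$.

\begin{lemma}\label{lem.pole}
$P\subset S$.
\end{lemma}

\begin{proof}
For a polynomial vector field $\theta$ on $\CC^2$ vanishing at $0$, with Jacobian matrix $\theta'$, define an even derivation $\delta_\theta$ of $R$ by
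$$\delta_\theta\,\xi_i(t)=\theta'(\eta(t))\,\xi_i(t).$$
Integrating the case $i=0$ gives $\delta_\theta\eta=\theta(\eta)$. By the chain rule $\delta_\theta\delta_\varphi\xi_i(t)=(\varphi'\theta)'(\eta(t))\,\xi_i(t)$, and therefore $[\delta_\theta,\delta_\varphi]=\delta_{[\theta,\varphi]}$.

Let $F\in P$ have weight $m$, that is, $F(\diag(\lambda,\lambda^{-1})\xi)=\lambda^mF$. We compute the corresponding section in the chart \eqref{eq.chart}, at the point $w=(\frac1{2\lambda^2},0)$, $\lambda\in\CC^*$. We have $z_1=\sqrt{2w_1}$ and $z_2=w_2z_1$, and we take the branch with $z_1=1/\lambda$ at this point. The Jacobian matrix is
$$M=\frac{\partial(z_1,z_2)}{\partial(w_1,w_2)}=\begin{pmatrix}1/z_1&0\\ w_2/z_1&z_1\end{pmatrix}.$$
Substituting $w+\eta(t)$ for $w$ turns $w_2$ into $\eta_2$, and $z_1$ into $\rho/\lambda$, where $\rho=(1+2\lambda^2\eta_1)^{1/2}$. Hence
$$M\big(w+\eta(t)\big)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}h,$$
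where
$$h=\begin{pmatrix}\rho^{-1}&0\\ \lambda^2\eta_2\rho^{-1}&\rho\end{pmatrix}
=1+\lambda^2\begin{pmatrix}-\eta_1&0\\ \eta_2&\eta_1\end{pmatrix}+O(\lambda^4).$$
Since $\eta(t)$ is divisible by $t$, the coefficient of each power of $t$ in $h$ is a polynomial in $\lambda^2$. The matrix multiplying $\lambda^2$ is $\theta'(\eta)$ for
$$\theta=-\frac{z_1^2}{2}\frac{\partial}{\partial z_1}+z_1z_2\frac{\partial}{\partial z_2}.$$
By \eqref{eq.rule}, the value of our section at $w$ is thus a \emph{polynomial} in $\lambda^2$ times $\lambda^m$:
\begin{equation}\label{eq.key}
\lambda^mF(h\xi)=\lambda^m\big(F+\lambda^2\,\delta_\theta F+\lambda^4(\cdots)\big).
\end{equation}

As $\lambda\to\infty$, the point $w$ tends to $(0,0)\in Z$, where the section is holomorphic. So no positive power of $\lambda$ occurs in \eqref{eq.key}. For $m>0$ this forces $F=0$. Thus the locally finite $SL_2$-module $P$ has no positive weight, and $SL_2$ acts trivially on it. Every $F\in P$ then has weight $m=0$, and \eqref{eq.key} gives $\delta_\theta F=0$.

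It remains to show that $\se_1F=0$. Put $\varphi_k=z_1^k\,\partial/\partial z_2$ for $k\ge1$. Then $\delta_{\varphi_1}=\se_0$ kills $F$, and $[\theta,\varphi_k]=-(1+\frac k2)\varphi_{k+1}$. So every $\delta_{\varphi_k}$ kills $F$. Since $\eta_1(t)^k=x_0^kt^k+O(t^{k+1})$, we have
$$\delta_{\varphi_{k+1}}=(k+1)\Big(x_0^k\,\se_k+\sum_{j>k}r_{k,j}\,\se_j\Big),\qquad r_{k,j}\in R.$$
Only finitely many $\se_jF$ are nonzero. If $\se_kF$ were the last nonzero one, we would get $x_0^k\,\se_kF=0$, which is impossible because $x_0$ is even. Hence $\se_kF=0$ for all $k$.
\end{proof}

\begin{thm}\label{thm.gr}
The symbols \eqref{eq.symbols} generate $(\gr\cQ)(X)$ as a $\partial$-ring.
\end{thm}

\begin{proof}
Pull a global section $s$ back to $A\setminus A[2]$, an unramified double cover of the complement of the exceptional curves. The flat charts of $A$ differ by translations, so by \eqref{eq.rule} the coefficient of each monomial of $R$ is a well-defined holomorphic function on $A\setminus A[2]$. It extends to $A$ by Hartogs' theorem, and is therefore constant. Thus $s$ is given in flat coordinates by one polynomial $F\in R$, with $F(-\xi)=F$. Since $s$ is holomorphic along the curve over $0\in A$, we have $F\in P$.

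By Lemma \ref{lem.pole} and Theorem \ref{thm.inv}, $F$ is a polynomial in the symbols \eqref{eq.symbols} and their derivatives. This polynomial defines a global section which agrees with $s$ on a dense open set, hence everywhere.
\end{proof}

\subsection{Global sections of $\cQ$}
We now obtain the main theorem of \cite{SI}.

\begin{thm}\label{thm.main}
For every Kummer surface $X$, the vertex algebra $\cQ(X)$ is strongly generated by the sections $L,J,Q,G,B,C,D,E$ of \eqref{eq.eight}.
\end{thm}

\begin{proof}
Since $X$ is compact, each $a\in\cQ(X)$ lies in some $\cQ_n(X)$. By Theorem \ref{thm.gr}, $\sigma_n(a)$ is a polynomial in the symbols of the eight sections and their derivatives. These symbols are homogeneous for the grading by order, so we may assume that each term has order $n$. Replacing the symbols by the sections, and products by Wick products, gives $a'\in\cQ_n(X)$ with $\sigma_n(a')=\sigma_n(a)$. Then $a-a'\in\cQ_{n-1}(X)$, and we conclude by induction on $n$.
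\end{proof}

\begin{cor}\label{cor.n4}
$\cQ(X)$ is the simple (small) $N=4$ superconformal vertex algebra of central charge $6$.
\end{cor}

\begin{proof}
Restriction to a flat chart is injective, by the identity theorem applied to symbols. So by Theorem \ref{thm.main}, $\cQ(X)$ is the subalgebra $V$ generated by \eqref{eq.eight} in the free field algebra $W$ on $\beta^i,\partial\gamma^i,b^i,c^i$. This is the standard free field realization of the $N=4$ algebra. Explicitly, Wick's theorem shows that $T=L-\frac12\partial J$ is a Virasoro field with $c=6$, for which $J,D,E$ are primary of weight $1$ and $Q,G,B,C$ are primary of weight $\frac32$. The operator $J\circ_0$ counts the number of $c$'s minus the number of $b$'s. Up to skew-symmetry, the other nonzero products $\circ_k$, $k\geq0$, among these seven fields are
\begin{gather*}
J\circ_1J=2,\qquad E\circ_0D=-J,\qquad E\circ_1D=-1,\\
E\circ_0B=Q,\qquad E\circ_0G=-C,\qquad D\circ_0Q=-B,\qquad D\circ_0C=G,\\
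Q\circ_0G=T+\tfrac12\partial J,\qquad Q\circ_1G=J,\qquad Q\circ_2G=2,\\
B\circ_0C=T-\tfrac12\partial J,\qquad B\circ_1C=-J,\qquad B\circ_2C=2,\\
Q\circ_0C=\partial E,\quad Q\circ_1C=2E,\qquad B\circ_0G=-\partial D,\quad B\circ_1G=-2D.
\end{gather*}
These are the $N=4$ relations \cite{Kac} at $c=6$.

To see that $V$ is simple, index all modes by their weight for $T$. The Fock space $W$ has a positive definite Hermitian form with $(\beta^i_n)^\dagger=(\partial\gamma^i)_{-n}$ and $(b^i_r)^\dagger=c^i_{-r}$. Then
$$T_n^\dagger=T_{-n},\quad J_n^\dagger=J_{-n},\quad Q_r^\dagger=G_{-r},\quad B_r^\dagger=C_{-r},\quad D_n^\dagger=-E_{-n}.$$
A proper ideal $I\subset V$ is graded by $T_0$, and the weight zero space of $W$ is $\CC1$. So $I$ is orthogonal to $1$. Its orthogonal complement in $V$ thus contains $1$ and is stable under the modes of the generators. The complement is therefore $V$, and $I=0$.
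\end{proof}

\begin{remark}
The eight generators form a minimal strong generating set. Indeed, they are linearly independent, and all their derivatives and Wick products of weight at most $2$, other than the generators themselves, have weight exactly $2$ and do not involve $\beta$.

The proof also gives a standard monomial basis, as in \cite{SI}. Take the products \eqref{eq.standard} in which all pairs are admissible, the sequences $(p_a)$ and $(q_a)$ are weakly increasing, and neither sequence repeats an odd number. They span $S$ by the proof of Theorem \ref{thm.inv}, and their leading monomials are distinct. So they form a basis of $S\cong(\gr\cQ)(X)$, and the corresponding Wick products form a basis of $\cQ(X)$.
\end{remark}

\end{document}
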